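# The optimal trade-off between sparsity and accuracy for fully convolutional pre-decoders of surface codes with circuit noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fully convolutional neural networks can remove most detection events from surface code data before a global decoder is called. Simulations have found such pipelines competitive with Minimum Weight Perfect Matching (MWPM) at the distances tested. We determine what any pre-decoder of this kind can achieve at all distances $d$. Suppose that each output sees $n$ columns of data qubits and that residual events occur with probability $O(p^{k+1})$, where $1\le k\le n/2-1$. We prove that the largest possible effective distance under circuit noise is $(1-k/n)d+O(n)$, whatever network and global decoder are used. We construct a convolutional pre-decoder which, followed by MWPM, attains this trade-off to first order in $k/n$, below a noise threshold independent of $k$, $n$ and $d$. Finally, we show that the loss disappears if the global decoder may request the raw syndrome. At low constant noise, requests are exponentially rare in $d$, and the logical error rate is at most $1+e^{-\Omega(d)}$ times that of any chosen decoder, including maximum likelihood.

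## 1 Introduction

Surface codes produce syndrome data in proportion to the space-time volume of a computation, and a decoder must keep up with this stream. MWPM has a proven threshold [2, 3], but it needs all detection events to be gathered in one place. Two-stage decoding reduces this load. A local pre-decoder corrects the errors it can recognise, and a global decoder receives only the residual syndrome.

Meinerz *et al.* [4] and Chamberland *et al.* [5] used neural networks for the first stage. Gicev *et al.* [1] trained three-dimensional convolutional networks on circuit noise. They reported thresholds competitive with MWPM and generalisation up to $d=97$. More recently, Chamberland *et al.* [6] obtained simultaneous improvements in runtime and Logical Error Rate (LER). Smith *et al.* [7] studied a cellular automaton which reduces the density of detection events to $O(p^2)$, and observed that it lowers the effective distance to about $2d/3$. These works evaluate particular rules. They leave open whether a better network could make the syndrome sparse at no cost in distance, and how much must be lost if it cannot.

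This work answers both questions. We prove an upper bound on the effective distance of every local pre-decoder, and give a construction which matches it up to an additive term independent of $d$. We also give a fixed convolutional network whose combination with MWPM has a proven threshold and an error exponent optimal to first order. One bit of feedback then recovers the accuracy of an arbitrary decoder. All results are analytical.

Section 2.1 defines the model, and Section 2.2 proves the limits on pre-decoding. Section 2.3 constructs the pre-decoder, and Section 2.4 analyses its performance. Section 2.5 compares the results with earlier work. Section 3 discusses limitations and open problems.

## 2 Results

### 2.1 Problem Formulation

#### 2.1.1 Rotated Surface Codes

We consider a $Z$-basis memory experiment of odd distance $d\ge3$ with $d$ cycles. The $X$ basis is treated identically. As in [1], every circuit location independently suffers depolarising noise of parameter $p'$. The CNOT order keeps hook errors perpendicular to the logical operator [8].

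The $Z$-type detectors are vertices of a decoding graph $G$. A fault flips at most two of them and so defines an edge. An edge which flips only one detector ends on its own vertex of degree one, called a *terminal*. We use only the following standard properties of the circuit [3, 8].

- **(G1)** The graph has $O(d^3)$ edges and degree at most a constant $\Delta$. Edges join equal or neighbouring unit cells of a three-dimensional periodic lattice.
- **(G2)** Detectors lie in columns $1,\dots,d-1$, and terminals in columns $0$ and $d$. The ends of an edge differ by at most one column. Each detector has neighbours in both adjacent columns. The edges between columns $x-1$ and $x$ form *layer* $x$. The logical flip $\ell(F)$ caused by an edge set $F$ is its parity in layer 1.
- **(G3)** Each fault flips at most one edge, and each edge can be flipped from a bounded number of locations. Hence the set $E$ of flipped edges satisfies $\Pr(F\subseteq E)\le p^{|F|}$, where $p$ is a constant multiple of $p'$.
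- **(G4)** During an idle step, $X$ errors on one row of data qubits flip edges $e_1,\dots,e_d$ and no $X$-type detectors. These edges form a path, with $e_x$ in layer $x$. Multiplying the fault at one of these locations by $X$ multiplies the probability of a fault configuration by at least $q=p'/4$.

A *chain* is a set of edges, and chains are added modulo 2. We write $\partial F$ for the set of detectors of odd degree in $F$, so the syndrome is $s=\partial E$. A chain is *closed* if $\partial F=\emptyset$.

The parities of $F$ in layers $x$ and $x+1$ differ by the number of elements of $\partial F$ in column $x$. A closed chain splits into edge-disjoint cycles and paths between terminals. If it has $\ell=1$, one of these paths is a *crossing*, running from column $0$ to column $d$. A crossing has at least $d$ edges.

Below, $C$ denotes a constant which may change from line to line. Both $C$ and the noise bound $p_0>0$ depend only on the circuit, and not on $d$ or on any decoder parameter.

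#### 2.1.2 Decoding Demands

A *pre-decoder* is a collection of modules. Module $i$ reads the detectors, of either type, in a fixed window. It outputs a frame bit $f_i$ and a message $Y_i$. The global decoder is an arbitrary function $g$ of the messages, and the predicted logical flip is
$$
g(Y)+\sum_i f_i \pmod 2 .
$$
In the architecture of [1], a module is a unit cell. Its frame bit is the logical effect of its predicted corrections, and its message is its residual syndrome. Our model also allows soft information and messages of any length.

Each message has a default value, called *blank*. Three quantities describe performance.

- The pre-decoder has **width** $n$ if the $Z$-type detectors of each window lie in at most $n-1$ consecutive columns. A window is then sensitive to at most $n$ consecutive layers.
- The **message rate** is $\mu=\max_i\Pr(Y_i\text{ is not blank})$. The pre-decoder has **order** $k$ if all messages are blank whenever at most $k$ faults occur. This is equivalent to $\mu=O(p^{k+1})$ as $p\to0$. For windows of bounded size, the implied constant is independent of $d$.
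- The **effective distance** is $d_{\rm eff}=2w-1$, where $w$ is the least number of faults which causes a wrong prediction. Without a pre-decoder, the optimum is $d_{\rm eff}=d$.

We write $P_L$ for the LER of the experiment.

### 2.2 Limits on Local Pre-decoding

Smith *et al.* [7] noticed that their automaton fills in short gaps in a long error string. The next theorem shows that every sparse pre-decoder suffers a loss of this kind, even if it uses both syndrome types and an optimal global decoder.

**Theorem 1.** *Consider a pre-decoder of width $n$ with any global decoder. Let $1\le k\le n/2$ and*
$$
w_0=\Big(1-\frac kn\Big)\frac{d+1}{2}+2k .
$$

*(a) If the pre-decoder has order $k$, then some configuration of at most $w_0$ faults is decoded wrongly. Hence $d_{\rm eff}\le(1-k/n)d+4k$.*

*(b) Suppose that each window depends on at most $D$ fault locations, and each location affects at most $D$ windows. At any noise strength for which $\mu\le q^k/(8D^2)$,*
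$$
P_L\ \ge\ 2^{-2-d/D}\,q^{\,w_0}.
$$

*Proof.* Put $c=(d-1)/2$. Split the row in (G4) into $H_1=\{e_1,\dots,e_c\}$ and $H_2=\{e_{c+1},\dots,e_d\}$. Both halves flip the same single detector $\delta$, which lies in column $c$.

Among the edges $e_x$ with $x \bmod n\in\{1,\dots,k\}$, let $F_1$ contain those with $x\le c-n$, and let $F_2$ contain those with $x>c+n$. Then
$$
\frac kn|H_j|-2k\ \le\ |F_j|\ \le\ \frac kn|H_j| \qquad (j=1,2).
$$
Since $k/n\le1/2$, each of the four patterns
$$
A_1=F_1,\qquad A_2=F_2,\qquad A_3=H_1+F_1,\qquad A_4=H_2+F_2
$$
has at most $w_0$ edges. Their syndromes are $\partial F_1$, $\partial F_2$, $\delta+\partial F_1$ and $\delta+\partial F_2$.

Say that a window *meets* $F_j$ if it contains an end of an edge of $F_j$. A window meets at most one of $F_1$ and $F_2$, and meets neither if it contains $\delta$. It is sensitive to at most $k$ edges of $F_1\cup F_2$.

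Let $\omega$ be a fault configuration. Write $\omega+A$ for the result of applying additional $X$ errors on $A$. Call $\omega$ *good* if, for $j=1,2$, every window meeting $F_j$ sends a blank message on both $\omega$ and $\omega+F_j$.

Suppose $\omega$ is good. On the configurations $\omega+A_1,\dots,\omega+A_4$, the four inputs of a window have the following form:

| Window | $A_1$ | $A_2$ | $A_3$ | $A_4$ |
|---|---|---|---|---|
| meets $F_1$ | $\alpha$ | $\beta$ | $\alpha$ | $\beta$ |
| meets $F_2$ | $\beta$ | $\alpha$ | $\beta$ | $\alpha$ |
| meets neither | $\beta$ | $\beta$ | $\beta'$ | $\beta'$ |

Here $\beta$ is the input of that window on $\omega$. In each row, the four frame bits sum to zero. In the first two rows, all four messages are blank. The global decoder therefore receives the same messages on $A_1$ as on $A_2$, and the same messages on $A_3$ as on $A_4$.

It follows that the four predictions sum to zero. The four true logical flips sum to $\ell(H_1+H_2)=1$. Thus **for every good $\omega$, at least one of the configurations $\omega+A_i$ is decoded wrongly.**

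If the pre-decoder has order $k$, the fault-free configuration is good. This proves (a).

For (b), property (G4) gives, for any set $\mathcal S$ of configurations and any subset $A$ of the row,
$$
\Pr(\omega\in\mathcal S)\ \ge\ q^{|A|}\Pr(\omega+A\in\mathcal S). \tag{1}
$$
At most $dD$ windows meet $F_1\cup F_2$. Apply (1) to the at most $k$ edges which one such window sees. This window violates goodness with probability at most $\mu+\mu q^{-k}\le 1/(4D^2)$. The violation is mutually independent of all but at most $D^2$ of the other violations.

We use the Lovász local lemma [9] in the following form. Suppose each of $N$ events has probability at most $x(1-x)^t$ and is mutually independent of all but at most $t$ others. Then none occurs with probability at least $(1-x)^N$.

Take $t=D^2$ and $x=1/(2D^2)$, so that $(1-x)^t\ge1/2$. The lemma shows that $\omega$ is good with probability at least $2^{-d/D}$. For some $i$, the configuration $\omega+A_i$ is therefore decoded wrongly with probability at least $2^{-2-d/D}$. Applying (1) once more proves (b). ∎

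In particular, a network of fixed width which clears every single fault already loses a constant fraction of the distance. Training cannot remove this loss.

The halves $H_1$ and $H_2$ also give a bound for unrestricted decoders. The configurations $\omega+H_1$ and $\omega+H_2$ have equal detector values and opposite logical flips. By (1), every decoder satisfies
$$
P_L\ \ge\ \tfrac12\,q^{(d+1)/2}. \tag{2}
$$

### 2.3 Decoder Construction

#### 2.3.1 Local Corrections

For a set $U$ of detectors, the *window graph* $G[U]$ consists of all edges meeting $U$. Each end outside $U$ is replaced by a new terminal. The construction below applies to any window graph $G'$, including $G$ itself.

Two edges are adjacent if they share a detector. Let $B_r(e)$ be the set of edges within $r$ steps of $e$. By (G1), $|B_r(e)|\le C(r+1)^3$.

Order the edges by cell coordinates and then by type, and give the $i$th edge cost $1+2^{-i}$. Distinct chains have distinct costs, and a chain with fewer edges is always cheaper. Comparisons of cost are invariant under translation. Let $M$ be the cheapest chain in $G'$ which reproduces the syndrome on $G'$. It has no more edges than $E$ has in $G'$.

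We need a counting bound. There are at most $4^{\Delta a}$ sets of $a$ edges which contain a given set $F$ and all of whose components meet $F$. Indeed, such a set is determined by exploring from $F$ and recording, for each edge reached, which of its at most $2\Delta$ neighbours belong to the set. The next lemma uses the standard cluster argument [2, 10].

**Lemma 1.** *For $p<p_0$ and every edge set $F$, $\Pr(F\subseteq M)\le(Cp)^{|F|}$.*

*Proof.* Restrict $E$ to $G'$. Each component of $E+M$ is closed. By minimality of $M$, at least half of its edges lie outside $M$, and hence in $E$.

Suppose $\emptyset\ne F\subseteq M$. Let $S$ be the union of $F$ and the components of $E+M$ which meet $F$. Edges of $F$ outside these components belong to $E$. So $j=|S\cap E|$ satisfies $j\ge|F|$ and $|S|\le2j$. A union bound over $S$ and $S\cap E$ gives
$$
\Pr(F\subseteq M)\le\sum_{j\ge|F|}\ \sum_{a\le2j}4^{\Delta a}\,2^a\,p^j\le(Cp)^{|F|}. \qquad ∎
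$$

Fix $k\ge1$ and a radius $r\ge2k$. For each edge $e$, let $U_e$ be the set of detectors on edges of $B_r(e)$. Let $M_e$ be the cheapest chain in $G[U_e]$ which reproduces the syndrome on $U_e$. The *tentative correction* is
$$
T=\{e: e\in M_e\}.
$$

**Lemma 2.** *If $T$ and $M$ differ at $e$, then $e$ lies in a connected set of at least $r+2$ edges, at least half of which are in $M$. Consequently $T=M$ whenever $|M|\le r/2$. For $p<p_0$, the two chains differ at a given edge with probability at most $(Cp)^{k+1}$.*

*Proof.* The sum of $M_e$ and the restriction of $M$ is closed in $G[U_e]$ and contains $e$. So it contains a cycle or terminal-to-terminal path $\pi$ through $e$. By minimality of $M_e$, the part $\pi\cap M_e$ is cheaper than the part $\pi\cap M$.

If $\pi$ were closed in $G'$, minimality of $M$ would give the opposite inequality. Hence $\pi$ ends at a detector outside $U_e$. Its last edge then lies outside $B_r(e)$, so $|\pi|\ge r+2$. Also $|\pi\cap M|\ge|\pi|/2$.

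By Lemma 1, the probability that such a set exists is at most $\sum_{a\ge2k+2}4^{\Delta a}2^a(Cp)^{a/2}\le(Cp)^{k+1}$. ∎

#### 2.3.2 Flags and Messages

The pre-decoder withholds corrections which are dense along some path, since these might be filling gaps in a long string. Fix $h\ge k$ and put $m=2h+1$. An edge $u$ is *quiet* if the following conditions hold.

- **(Q1)** $\partial T$ agrees with $s$ at every detector on an edge of $B_h(u)$.
- **(Q2)** No closed chain inside $B_h(u)$ lowers the cost of $T$ when added to it.
- **(Q3)** No path of at most $m$ edges inside $B_h(u)$ contains more than $k$ edges of $T$.

Otherwise $u$ is *flagged*. The *committed correction* is
$$
K=T\setminus\bigcup_{u\text{ flagged}}B_h(u).
$$

**Lemma 3.** *A path of at most $m$ edges which contains an edge of $K$ has at most $k$ edges of $T$. Hence a path of $L$ edges has at most $k(L/m+1)$ edges of $K$.*

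*Proof.* The path lies in $B_h(u)$, where $u$ is a middle edge. This ball contains an edge of $K$, so $u$ is quiet and (Q3) applies. For the second claim, cut the path into pieces of at most $m$ edges. ∎

There is one module for each edge $u$. If $u$ is quiet, its message is blank. If $u$ is flagged, it sends $T\cap B_h(u)$ and the values of $s+\partial T$ at the ends of $u$. By (Q1), the messages determine $s+\partial T$. They also determine $T\setminus K$, and therefore the residual syndrome $s+\partial K$.

If at most $k$ faults occur, then $|M|\le k$ and $T=M$, so every edge is quiet. The pre-decoder thus has order $k$.

#### 2.3.3 Convolutional Representation

Each output is a Boolean function of the detectors and edge-presence bits in a cube of side $O(h+r)$. The function is the same in every unit cell. A stack of $3\times3\times3$ convolutions can copy this cube into the channels of its central cell. Further $1\times1\times1$ layers evaluate the function, because NOT is affine and $x\wedge y=\mathrm{ReLU}(x+y-1)$.

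One fully convolutional network, with size and weights independent of $d$, therefore implements the rule exactly.

### 2.4 Decoder Performance

#### 2.4.1 Pre-decoding Followed by Matching

Take $G'=G$ and $r=2k$. Module $u$ reads the detectors on edges of $B_{h+2k+1}(u)$. These lie in at most $2h+4k+4$ columns, so the width is
$$
n=m+4k+4 .
$$
The frame bit of $u$ is 1 exactly when $u$ belongs to both $T$ and layer 1. The global decoder uses MWPM with unit weights to find a smallest chain $N$ with $\partial N=s+\partial K$. It outputs $\ell(T\setminus K)+\ell(N)$, so the overall prediction is $\ell(K+N)$.

A network of about twice this width can compute $K$ itself and pass only $s+\partial K$ to MWPM. That version has exactly the interface of [1] and makes the same predictions.

**Theorem 2.** *For $p<p_0$, every $k\ge1$, every odd $m>2k$ and every $d$, this decoder satisfies*
$$
\mu\le\big(C\,(m/k)^3\,p\big)^{k+1},\qquad
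P_L\le d^3\,(Cp)^{(1-k/m)\,d/2-3m}.
$$

*Proof of the message rate.* By Lemma 2, $T$ and $M$ differ somewhere in $B_{h+1}(u)$ with probability at most $Cm^3(Cp)^{k+1}$. If they agree there, (Q1) and (Q2) hold. In that case (Q3) fails only if $M$ contains edges $u_0,\dots,u_k$ with $u_0\in B_h(u)$ and $\sum_i\mathrm{dist}(u_{i-1},u_i)\le m$.

Put $\theta=k/m$. The volume bound gives $\sum_{v}e^{-\theta\,\mathrm{dist}(v',v)}\le C\theta^{-3}$ for every edge $v'$. The number of such tuples is therefore at most $Cm^3e^{\theta m}(C\theta^{-3})^k$. Apply Lemma 1 to each tuple. Since $m^3=k^3\theta^{-3}$ and $k^3\le C^k$, the bound on $\mu$ follows.

*Proof of the LER.* We may assume $d>2m$, since the bound is otherwise trivial.

If $\ell(E+M)=1$, then $E+M$ contains a crossing. By minimality of $M$, at least half of its edges are in $E$. This event has probability at most $Cd^3(Cp)^{d/2}$.

In any other failure, $\ell(M+K+N)=1$. We show that $M$ must then have many edges in a small connected set.

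*Step 1: a path in the bulk.* The closed chain $M+K+N$ contains a crossing. Let $\gamma$ be a subpath from column $m$ to column $d-m$ which stays between these columns. Its length is $L\ge d-2m$.

By (G2), we can extend $\gamma$ to a crossing by adding $m$ edges at each end. The chain $N$ contains at most half of the extended path, since otherwise adding that path would shorten $N$. Every edge of $\gamma$ outside $N$ lies in $M$ or in $K$. With $X=(K\setminus M)\cap\gamma$, we obtain
$$
|M\cap\gamma|+|X|\ \ge\ L/2-m. \tag{3}
$$

*Step 2: each edge of $X$ lies on a long string.* Split $M+T$ into edge-disjoint pieces. Each piece is a cycle, or a path whose ends are terminals or detectors where $\partial T\ne s$. Every $e\in X$ lies on one piece.

This piece is not a cycle of at most $m$ edges. Such a cycle would lie in $B_h(e)$, and $e$ is quiet. Adding the cycle would lower the cost of either $M$ or $T$, contradicting minimality or (Q2).

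If the piece is a path, it continues for at least $m-1$ edges on each side of $e$. It cannot reach a terminal sooner, because $e$ lies between columns $m$ and $d-m$. Nor can it end sooner at a detector. In that case its last edge and $e$ would lie in a common ball $B_h(u)$. As $e\in K$, the edge $u$ would be quiet, contradicting (Q1).

*Step 3: charging $X$ to $M$.* A *segment* is a run of $m$ consecutive edges of a piece which contains an edge of $X$. Let there be $\nu$ segments, with union $S$.

By Step 2, each edge of $X$ lies in exactly $m$ segments, and every edge lies in at most $m$. By Lemma 3, each segment has at most $k$ edges of $T$, and hence at least $m-k$ edges of $M$. Counting incidences gives
$$
m|X|\le k\nu,\qquad (m-k)\nu\le m\,|M\cap S| .
$$
The set $A=\gamma\cup S$ is connected. Put $j=|M\cap A|$. Then $|X|\le kj/(m-k)$, and (3) yields
$$
j\ \ge\ \Big(1-\frac km\Big)\Big(\frac L2-m\Big)\ \ge\ j_0:=\Big(1-\frac km\Big)\frac d2-2m. \tag{4}
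$$

*Step 4: counting.* Since $k<m/2$, the first inequality in (4) gives $L\le4j+2m$. A minimal family of segments covering $S$ covers each edge at most twice. Hence $|S|\le2jm/(m-k)\le4j$, and so $|A|\le8j+2m$.

By Lemma 1 and the counting bound, the probability that such a set $A$ exists is at most
$$
Cd^3\sum_{j\ge j_0}\ \sum_{a\le8j+2m}4^{\Delta a}2^a(Cp)^j\ \le\ d^3\,C^m(Cp)^{j_0}.
$$
For small enough $p_0$, the factor $C^m$ is at most $(Cp)^{-m}$. Adding the two failure probabilities completes the proof. ∎

The threshold $p_0$ is the same for every network in this family. For a fixed ratio $k/m$ and $p$ below a constant multiple of $(k/m)^3$, the message rate falls exponentially with the receptive field.

Theorem 2 also matches Theorem 1(b) at fixed low noise and large $d$. The construction loses a fraction $k/(n-4k-4)$ of the exponent $d/2$, while a fraction $k/n$ must be lost. Both statements hold up to corrections of order $1/\log(1/p)$.

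#### 2.4.2 Optimal Effective Distance

The margin $4k+4$ can be removed by running the construction in overlapping slabs. This shows that the constant $k/n$ in Theorem 1 is exact.

**Theorem 3.** *Let $1\le k\le n/2-1$ and $d\ge n$. There is a two-stage decoder of width $n$ and order $k$, with windows of diameter $O(n)$, for which $d_{\rm eff}\ge(1-k/n)d-n$. The best effective distance among all such decoders therefore satisfies*
$$
\Big(1-\frac kn\Big)d-n\ \le\ d_{\rm eff}^{\,\rm opt}\ \le\ \Big(1-\frac kn\Big)d+4k .
$$

*Proof.* For $a=1,\dots,d-n+1$, let slab $a$ be the window graph on columns $a,\dots,a+n-2$. It contains layers $a,\dots,a+n-1$. Run the construction of Section 2.3 in every slab with $r=h=2n$, and send its messages. Write $T_a$ for the tentative correction in slab $a$.

Let $b_a$ be the parity of $E+T_a$ in layer $a$. The frame bits record $T_1$ in layer 1, so the task of the global decoder is to predict $b_1$.

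*Linking adjacent slabs.* Let $T'_a$ be the tentative correction, again with $r=2n$, in the window graph on columns $a+1,\dots,a+n-2$. This overlap has $n-1$ layers. On it, define
$$
J=T_a+T'_a,\qquad J'=T_{a+1}+T'_a .
$$
Additional modules report every edge of $J$, unless its component in $J$ is closed in the overlap and has at most $2k$ edges. They do the same for $J'$. Each test uses a window of diameter $O(n)$ inside a single slab.

If at most $k$ faults occur, $J$ and $J'$ are closed and have at most $2k$ edges each, so nothing is reported. The complete pre-decoder thus has width $n$ and order $k$.

An unreported component has the same parity in all $n-1$ layers of the overlap. Since $2k<n-1$, this parity is zero. The messages therefore determine the parity of $J+J'=T_a+T_{a+1}$ in layer $a+1$. They also determine $s+\partial T_a$ in column $a$, which relates the parities of $E+T_a$ in layers $a$ and $a+1$. Hence they determine $b_a+b_{a+1}$.

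*The global decoder.* It finds a configuration with the fewest faults which produces the observed messages, and returns the value of $b_1$ for that configuration.

Suppose it fails on a configuration of $w$ faults. Then there are two errors, each with at most $w$ edges, which have equal messages and different values of $b_1$. By the links, they have different values of $b_a$ for every $a$.

*Weight in one slab.* We claim that the two errors together have at least $n-k$ edges in each slab. Suppose this fails in slab $a$. Denote their restrictions to the slab by $E$ and $\tilde E$, named so that $b_a=1$ for $E$. Use tildes for all chains derived from $\tilde E$.

Lemma 2 gives $T=M$ and $\tilde T=\tilde M$ in this slab. Equality of the messages then gives $M\setminus K=\tilde M\setminus\tilde K$. As $b_a=1$, the closed chain $E+M$ contains a path $\gamma$ across the slab, with
$$
n\le|\gamma|\le|E|+|M|<2n\le m .
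$$
There are two cases.

- If $\gamma$ meets $K$, Lemma 3 gives $|\gamma\cap M|\le k$. Then $|E|\ge n-k$.
- Otherwise $\gamma\cap M\subseteq\tilde M$. Then $|E|+|\tilde E|\ge|\gamma\setminus M|+|\tilde M|\ge n$.

Both cases contradict the supposition, which proves the claim.

Every edge lies in at most $n$ slabs. Summing over slabs gives $2wn\ge(d-n+1)(n-k)$, and so $2w-1\ge(1-k/n)d-n$. The upper bound is Theorem 1(a). ∎

#### 2.4.3 Decoder Switching

Theorem 1 assumes that information flows only towards the global decoder. We now allow that decoder to request the raw detector values, following the hierarchical and switching schemes of [11, 12].

Use the decoder of Theorem 2 with $m\ge8k$. A second matching on the residual syndrome gives the complementary gap [13],
$$
\Gamma=\min\{|N'|:\ \partial N'=\partial N,\ \ell(N')\ne\ell(N)\}-|N| .
$$
If $\Gamma\ge d/2$, accept the prediction $\ell(K+N)$. Otherwise, request all detector values and return the answer of a fallback decoder $\mathcal D$.

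**Theorem 4.** *Let $p<p_0$, and put $\varepsilon=p^{-k-1}(Cp)^{d/8}$. The raw data are requested with probability at most $\varepsilon$. For every fallback decoder $\mathcal D$,*
$$
P_L\le(1+\varepsilon)\,P_L(\mathcal D).
$$

*Proof.* By Lemma 3, a path of $L$ edges has at most $L/8+k$ edges of $K$. By (G3), some crossing of length $L$ has at least $t$ edges in $E$ with probability at most $Cd^3(2\Delta)^Lp^t$.

Suppose a request is made. Either $N$ or its complementary chain is a chain $N'$ with $\ell(E+K+N')=1$ and $|N'|<|N|+d/2$. Let $\gamma$ be a crossing of length $L$ in $E+K+N'$. Since $|N'+\gamma|\ge|N|$,
$$
|N'\cap\gamma|<L/2+d/4\le3L/4 .
$$
The remaining edges of $\gamma$ lie in $E$ or $K$, so $|E\cap\gamma|\ge L/8-k$. Summing over $L\ge d$ bounds the request probability by $\varepsilon$.

Now suppose a wrong prediction is accepted. Then $E+K+N$ contains a crossing $\gamma$, of length $L$. The chain $N+\gamma$ has the opposite logical value to $N$, so $L-2|N\cap\gamma|\ge\Gamma\ge d/2$. It follows that
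$$
|E\cap\gamma|\ \ge\ 3L/8+d/4-k .
$$
Summing over $L\ge d$ bounds the probability of this event by $C^dp^{5d/8-k}$. By (2), and since $q$ is a constant multiple of $p$, this is at most $\varepsilon P_L(\mathcal D)$. In every other failure, $\mathcal D$ itself is wrong. ∎

For a fixed network, $\varepsilon$ decays exponentially with $d$. The fallback may exploit correlations between $X$ and $Z$ errors, and may be the maximum-likelihood decoder for the full circuit.

### 2.5 Comparison With Previous Works

Table 1 summarises the closest results.

**Table 1.** Local pre-decoders for surface codes.

| Work | Noise | Sparsity | Accuracy | Evidence |
|---|---|---|---|---|
| Smith *et al.* [7] | Phenomenological | $O(p^2)$ | $d_{\rm eff}\approx2d/3$ for the basic rule | Explicit errors and numerics |
| Gicev *et al.* [1] | Circuit | Reduced matching time | Competitive with MWPM at tested distances | Numerics |
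| Chamberland *et al.* [6] | Circuit | Reduced syndrome density | Better than uncorrelated matching at $d=21,31$; better than correlated matching up to $d=13$ | Numerics |
| This work, one-way | Circuit | $O(p^{k+1})$ | $d_{\rm eff}=(1-k/n)d+O(n)$, optimal | Proof for all $d$ |
| This work, switching | Circuit | $O(p^{k+1})$, with rare requests | At most $1+e^{-\Omega(d)}$ times the LER of any decoder | Proof at low noise |

The work of Smith *et al.* [7] is the nearest in substance. The gapped strings in Theorem 1 generalise their failure mechanism. They also proposed a parameterised family of rules which recovers accuracy by giving up some of the bandwidth savings. The new contributions here are a converse covering every rule and every global decoder, and matching constructions for all orders $k\le n/2-1$ under circuit noise.

Several schemes preserve accuracy because they fall outside the hypotheses of Theorem 1. Modular decoding preserves the distance with buffers that grow with $d$ [14]. The pre-decoder of Fu *et al.* [15] preserves MWPM optimality by initialising a full solver, which retains the detection events. Toshio *et al.* [12] found numerically that switching on a soft output can retain the accuracy of a strong decoder. Theorem 4 proves this behaviour when the weak decoder sees only a sparse residual syndrome. The communication bounds of Scavino Alfaro [16] concern a different quantity, the total traffic between two halves of a code.

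## 3 Discussion and Outlook

The receptive field of a pre-decoder sets an exchange rate between sparsity and accuracy. At width $n$, each additional power of $p$ removed from the residual syndrome costs a fraction $1/n$ of the code distance, and this cost is both necessary and sufficient. Training and larger channel counts can improve prefactors, but cannot improve this rate. To keep the full distance with a sparse pre-decoder of fixed width, an architecture needs some further access to the data. Theorem 4 shows that exponentially rare access is enough.

The results have practical limits. We have not evaluated $p_0$, and our counting bounds would certify a value far below the simulated threshold of about $0.7\%$ in [1]. We claim no improvement on that number or on measured latencies. The network weights are constructed rather than trained, and the direct implementation may have size exponential in $m$. The global decoder in Theorem 3 uses exhaustive search, whereas those in Theorems 2 and 4 need only matching, apart from the fallback.

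Three questions remain open. The first is whether the exact constant $k/n$ can be attained when only a residual syndrome is passed to unmodified MWPM. The second is the form of the trade-off near threshold, where the entropy of error strings matters as much as their weight. The third is whether compact trained networks can learn the flag rule (Q3).

## 4 Data availability statement

No data were generated, and no simulations were performed.
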